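# Internal noise shifts the error threshold of diffusing replicators in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how internal noise changes the quasispecies of a master sequence and its error tail that compete for diffusing monomers on a two-dimensional lattice. Starting from the particle dynamics, we derive a Langevin equation with real noise and a renormalized growth rate. For small noise strength $\epsilon$ we prove that, near the error threshold, the spatially averaged master density lies below its mean-field value by $(\epsilon/4\pi)\ln(1/\epsilon)$, up to $O(\epsilon\ln\ln(1/\epsilon))$. The threshold moves by an explicit multiple of $\epsilon\ln(1/\epsilon)$, whatever the monomer diffusion constant. Below the shifted threshold the master sequence is lost quickly, even where mean-field theory predicts survival. Above it, the master persists for superpolynomial times.

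## I. Introduction

Rate equations treat reactants as smooth, uncorrelated densities. In two dimensions this approximation is delicate, because molecules with a common origin keep meeting. Replicators create such correlations at every birth. They should matter most near the error threshold, where the master sequence is rare.

Hochberg, Zorzano and Morán [1] studied these fluctuations for a master sequence and an error tail fed by a recycled monomer pool. They obtained Langevin equations with complex noise, whose strength $\epsilon$ is the ratio of replication to diffusion. Their simulations showed fluctuations that vanish as $\epsilon\to0$, and spatial averages that reached the mean-field values at every noise level tried. The effect on the threshold was not determined. Since complex Langevin equations can fail through boundary terms [2], we work with the particle system itself.

Simulations of another spatial quasispecies model show that slow diffusion lowers the tolerable error rate [3], and field theory has been applied to the critical exponents [4]. Logarithmic corrections to two-dimensional thresholds have been found by scaling arguments, simulation and perturbation theory [5–7]. The closest rigorous results concern monotone one-species systems. For the long-range contact process, Bramson, Durrett and Swindle [8] found the order of the shift, and Durrett and Perkins [9] its sharp constant. Bounds for rapid stirring are given in [10]. Those arguments rest on monotonicity and on comparison with branching processes, and neither is directly available here. A master produces its own competitors. Its birth rate is set by a monomer field that is coupled to a conserved density and whose fluctuations, of order $\epsilon^{1/2}$, far exceed the effect sought.

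The purpose of this paper is to prove that near the threshold the averaged master density and the critical copying fidelity are
$$
\bar b=\Big[b_{\rm MF}-\frac{\epsilon}{4\pi}\ln\frac1\epsilon\Big]_+,\qquad
Q_c=\delta+\frac{\delta(1-\delta)}{4\pi(\rho\delta-1)}\,\epsilon\ln\frac1\epsilon, \tag{1}
$$
both up to $O(\epsilon\ln\ln(1/\epsilon))$. Here $\delta$ is the ratio of mutant to master replication rates, which is also the mean-field threshold, and $\rho$ is the total density. To our knowledge, no such shift has been proved before for a spatial quasispecies model. We use the classical method of perturbed test functions [11]. The idea that encounters between close relatives produce the logarithm is that of [8,9].

Section II defines the model. In Section III we eliminate the monomers and derive the renormalized equation. The precise form of (1) is stated and proved in Section IV and discussed in Section V. Auxiliary estimates are in the Appendix.

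## II. From the reaction scheme to the particle dynamics

### A. The model

We use the scheme and dimensionless units of [1], with equal decay rates and equal diffusion constants for the two replicators. The lattice is $(\mathbb Z/L\mathbb Z)^2$ with mesh $h$. Put $\Omega=h^2/\epsilon$. Site $x$ holds $\Omega a_x$ monomers M, $\Omega b_x$ masters I and $\Omega c_x$ mutants $\mathrm I_e$. Our $c$ and $\rho$ are the $\bar c/\delta$ and $\bar N$ of [1].

| Reaction at $x$ | Rate |
|---|---|
| $\mathrm M+\mathrm I\to2\mathrm I$ | $\Omega Qa_xb_x$ |
| $\mathrm M+\mathrm I\to\mathrm I+\mathrm I_e$ | $\Omega(1-Q)a_xb_x$ |
| $\mathrm M+\mathrm I_e\to2\mathrm I_e$ | $\Omega\delta a_xc_x$ |
| $\mathrm I\to\mathrm M$ | $\Omega b_x$ |
| $\mathrm I_e\to\mathrm M$ | $\Omega c_x$ |

Each replicator hops to each neighbor at rate $h^{-2}$, and each monomer at rate $\mu h^{-2}$. We fix $0<\delta<1$, $\rho>1/\delta$, $\mu>0$ and $h>0$. Let $\mathcal L$ be the generator of this Markov chain and $\Delta$ the lattice Laplacian, including the factor $h^{-2}$. Write $P_t=e^{t\Delta}$, with kernel $p_t$.

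### B. The threshold region

For $Q>\delta$ the mean-field stationary state is
$$
a_{\rm MF}=\frac1Q,\qquad b_{\rm MF}=\frac{(Q-\delta)(\rho-1/Q)}{1-\delta},\qquad c_{\rm MF}=\rho-a_{\rm MF}-b_{\rm MF}.
$$
Define
$$
m=\rho\delta-1,\qquad \kappa=\frac{1-\delta}{m},\qquad g=\frac Q\delta-1,\qquad g_c=\frac{\kappa\epsilon}{4\pi}\ln\frac1\epsilon .
$$
Then $b_{\rm MF}=g/\kappa+O(g^2)$ and $g-g_c=(Q-Q_c)/\delta$, with $Q_c$ defined by (1). In terms of $\alpha=a-1/\delta$ and $\nu=b+c-m/\delta$, the exact drifts are
$$
\begin{aligned}
\mathcal Lb&=\Delta b+gb+Q\alpha b,\\
\mathcal L\alpha&=\mu\Delta\alpha-m\alpha-\delta\alpha\nu-(1-\delta)(1/\delta+\alpha)b,\\
\mathcal L\nu&=\Delta\nu+m\alpha+\delta\alpha\nu+(1-\delta)(1/\delta+\alpha)b .
\end{aligned}\tag{2}
$$

We follow the system up to time $e^\Lambda$, where $\Lambda$ is a free parameter. We assume throughout that $\epsilon$ is small and
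$$
(\ln\Omega)^2\le\Lambda\le\Omega^{1/30},\qquad \Lambda^{10}\Omega^{1/2}\le L\le e^\Lambda,\qquad 0<Q-\delta\le\Lambda\epsilon . \tag{3}
$$
The initial particle numbers are independent Poisson variables with the mean-field means. This corresponds to the uniform stationary initial condition of [1].

### C. Controlling the noise

Constants $C,c_0>0$ depend only on $\delta,\rho,\mu,h$. The symbol $\mathfrak n$ denotes a *negligible* quantity, one bounded by $Ce^{-c_0\Lambda^2}$. It remains negligible when multiplied by $e^{C\Lambda}$.

We write $\|\cdot\|$ for the supremum norm, $|z|$ for graph distance, $\nabla$ for a nearest-neighbor difference, and an overbar for a spatial average. Put
$$
k_y(x)=e^{-|x-y|/\xi},\qquad \tilde f=\sum_y|f(y)|\,k_y ,
$$
where the constant $\xi$ may be enlarged finitely many times. The scales used below are
$$
\eta=\Lambda^3\Omega^{-1/2},\qquad H=\Lambda^3/\Omega,\qquad \tau=\Omega/\Lambda^6,\qquad \omega=e^{-\Lambda^{3/2}} .
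$$
By Bernstein's inequality, except with negligible probability the initial state satisfies
$$
\|\alpha\|,\|\nu\|\le C\Lambda\Omega^{-1/2},\qquad \|b\|\le\Lambda^2/\Omega,\qquad \|P_\tau b-b_{\rm MF}\|\le\epsilon . \tag{4}
$$
From now on we condition on an initial state obeying (4).

Let $\mathcal G$ be the set of configurations with $\|\alpha\|,\|\nu\|\le\eta$ and $\|b\|\le H$. Let $t_*$ be the smaller of $e^\Lambda$ and the exit time from $\mathcal G$. Pointwise estimates proved on $\mathcal G$ also hold with $\eta$ and $H$ doubled, and hence one transition away from $\mathcal G$.

A transition $j$ originates at a site $y_j$, has rate $\lambda_j$, and changes a field $X$ by $d_jX$. On $\mathcal G$ the transitions at $y$ have total rate $O(\Omega)$, and those that change $b$ have total rate $O(\Omega b_y)$. Set $q_j=1/\Omega$ if $j$ changes $b$, and $q_j=\tilde b_{y_j}/\Omega$ otherwise. Then
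$$
q_j\le C/\Omega,\qquad \sum_{j:\,y_j=y}\lambda_jq_j^2\le C\tilde b_y/\Omega . \tag{5}
$$
We say that $X$ has *amplitude* $A$ if $|d_jX|\le Aq_j\Pi k_{y_j}$, where $\Pi$ is convolution with a fixed probability kernel. In that case Young's inequality gives, for every test function $\varphi$,
$$
\sum_j\lambda_j\langle\varphi,d_jX\rangle^2\le CA^2\frac H\Omega\|\varphi\|_2^2,\qquad |\langle\varphi,d_jX\rangle|\le\frac{CA}\Omega\|\varphi\| . \tag{6}
$$

**Lemma 1.** Let $0\le\gamma\le C$ and $D\in\{1,\mu\}$. Suppose that $\mathcal LX\le D\Delta X-\gamma X+S$ before a stopping time $t'\le t_*$. Then for $t\le t'$,
$$
X(t)\le e^{-\gamma t}P_{Dt}X(0)+\int_0^te^{-\gamma(t-s)}P_{D(t-s)}S(s)\,ds+N(t),
$$
where $N(t)=\int_0^te^{-\gamma(t-s)}P_{D(t-s)}\,dM_s$ and $M$ is the martingale part of $X$, stopped at $t'$. If the hypothesis is an equality, so is the conclusion.

Suppose also that, for each site and end time, the last integral has predictable quadratic variation at most $\mathcal V$ and jumps at most $\mathcal J$. Then, except with negligible probability,
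$$
\sup_{t\le t'}\|N(t)\|\le C\big(\Lambda\sqrt{\mathcal V}+\Lambda^2\mathcal J\big).
$$

The proof is in the Appendix.

## III. A Langevin equation with real noise

### A. Eliminating the monomers

The term $Q\alpha b$ in (2) is much larger than $g_cb$. We remove it by a change of variables, using the fact that $\alpha$ relaxes at rate $m>0$. Define
$$
B(f,f')=Q\int_0^\infty e^{-mt}(P_{\mu t}f)(P_tf')\,dt,\qquad R(f,f')=\frac m{2Q}\big[B(f,f')+B(f',f)\big].
$$
Thus $R(f,f')_x=\sum_{z,z'}G(z,z')f_{x+z}f'_{x+z'}$, where $G$ is a symmetric probability kernel with exponential tails and $G(0,0)\ge c_0$.

**Lemma 2.** There is a field $\beta=b+Z$ such that, on $\mathcal G$,
$$
|Z|\le C\eta\tilde b,\qquad \mathcal L\beta=\Delta b+gb-\kappa R(b,b)+O(\tilde b/\Omega). \tag{7}
$$
Moreover $|d_j\beta|\le Cq_jk_{y_j}$. If $j$ changes $b$, then $|d_j\beta-d_jb|\le C\eta q_jk_{y_j}$.

*Proof.* Call a translation-invariant multilinear expression in $\alpha,\nu,b$ *local* if its kernel decays exponentially in the distance of each factor from the point of evaluation. Consider the linear flow
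$$
\dot b=\Delta b,\qquad \dot\alpha=\mu\Delta\alpha-m\alpha,\qquad \dot\nu=\Delta\nu+m\alpha .
$$
If $F$ is a sum of local expressions, each containing a factor $\alpha$, let $F^\sharp=\int_0^\infty F(\alpha_t,\nu_t,b_t)\,dt$ along this flow.

By (A1), the kernels of the flow have $\ell^1$ norms at most $Ce^{C\theta^2t}$ with weight $e^{\theta|z|}$. The kernel for $\alpha_t$ has an additional factor $e^{-mt}$. Taking $\theta$ small shows that $F^\sharp$ is again a sum of local expressions. They have the same degrees and the same number of factors $b$, and each contains a factor $\alpha$. The derivative of $F^\sharp$ along the flow is $-F$.

Take $Z_1=(Q\alpha b)^\sharp=B(\alpha,b)$. The product rule and (2) give
$$
\mathcal LZ_1=-Q\alpha b+F-\frac{1-\delta}{\delta}B(b,b)+O(\tilde b/\Omega),\qquad F=-\delta B(\alpha\nu,b)+QB(\alpha,\alpha b).
$$
The remainder consists of $-(1-\delta)B(\alpha b,b)$, $gB(\alpha,b)$ and $\sum_j\lambda_jB(d_j\alpha,d_jb)$. The first two are $O(\eta H\tilde b)$. In the third, each increment is at most $1/\Omega$ and the rate is $O(\Omega b_y)$.

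Next take $Z_2=F^\sharp$, which is cubic and linear in $b$. In $\mathcal LZ_2$ the linear flow contributes $-F$. The other drift terms replace a factor $\alpha$ or $\nu$ by $O(\eta^2)$, or replace $b$ by $O(\eta)b$. They therefore contribute $O(\eta^3\tilde b)$, and $\eta^3\le1/\Omega$.

It remains to bound the terms with at least two increments. Those without $d_jb$ have rate $O(\Omega)$, a factor $\Omega^{-2}$ and a factor $b$. Those with $d_jb$ have rate $O(\Omega b_y)$ and a factor $O(\Omega^{-2})$. Hence $\mathcal LZ_2=-F+O(\tilde b/\Omega)$.

Put $Z=Z_1+Z_2$. Since $\frac{1-\delta}\delta B(b,b)=\kappa(1+g)R(b,b)$ and $gH\le1/\Omega$, we obtain (7). Finally, an increment of $\alpha$ or $\nu$ near $y$ changes $Z$ by $O(\tilde b_yk_y/\Omega)$, and an increment of $b$ changes it by $O(\eta k_y/\Omega)$. This gives the jump bounds. ∎

### B. Confinement

**Lemma 3.** Except with negligible probability, the system stays in $\mathcal G$ up to time $e^\Lambda$.

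*Proof.* We apply Lemma 1 three times, up to and including time $t_*$.

First, $\mathcal L\alpha=\mu\Delta\alpha-m\alpha+O(\eta^2)$, with $\mathcal V,\mathcal J\le C/\Omega$. Hence $\|\alpha\|\le C\Lambda\Omega^{-1/2}$.

Second, $\mathcal L(\alpha+\nu)=\Delta(\alpha+\nu)+(\mu-1)\Delta\alpha$. Only hops change $\alpha+\nu$, so $\mathcal J\le C/\Omega$ and
$$
\mathcal V\le\frac C\Omega\int_0^\infty\|\nabla p_s\|_2^2\,ds\le \frac C\Omega .
$$
By (A1), the source term contributes at most $C\Lambda\sup_t\|\alpha\|$. Hence $\|\nu\|\le C\Lambda^2\Omega^{-1/2}\le\eta/2$.

Third, $\kappa R(b,b)\ge c_0b^2\ge c_0Hb-c_0H^2/4$. With $\gamma=c_0H$, Eq. (7) yields
$$
\mathcal L\beta\le\Delta\beta-\gamma\beta+\gamma H/4-\Delta Z+o(H^2).
$$
The term $\Delta Z$ contributes $O(\Lambda\eta H)=o(H)$, and $\|\beta(0)\|=o(H)$. By (6) and (A1), $\mathcal V\le C(H/\Omega)\ln\Omega$ and $\mathcal J\le C/\Omega$. Therefore
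$$
\|N\|\le CH\big(\Lambda^{-1/2}\sqrt{\ln\Omega}+\Lambda^{-1}\big)=o(H),
$$
and $\|b\|\le H/2$.

The configuration at time $t_*$ thus lies in $\mathcal G$, which forces $t_*=e^\Lambda$. ∎

### C. Renormalization of the growth rate

We now smooth $\beta$ over a diffusion time $\tau$ and subtract the competition that takes place during that time:
$$
w=P_\tau\beta-\kappa Y(\beta,\beta)+\omega,\qquad Y(f,f')=\int_0^\tau P_{\tau-s}R(P_sf,P_sf')\,ds .
$$
The constant $\omega$ serves only to absorb negligible errors and keep $w$ positive.

**Proposition 4.** On $\mathcal G$,
$$
w=(P_\tau b+\omega)\big(1+O(\Lambda^{-3})\big),\qquad |d_jw|\le Cq_jP_\tau k_{y_j}, \tag{8}
$$
and, for a constant $C_1$,
$$
\big|\mathcal Lw-\Delta w-(g-g_c-\kappa w)w\big|\le C_1\epsilon\ln\Lambda\;w+C\omega . \tag{9}
$$

Thus $w$ obeys a logistic Langevin equation with growth rate $g-g_c$, driven by a real martingale noise.

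*Proof.* Write $W=P_\tau b$. From the definition of $Y$,
$$
|Y(f,f')|\le C\Big(\int_0^\tau\|P_sf'\|\,ds\Big)P_\tau\tilde f . \tag{10}
$$
By (A3), $P_\tau\tilde b\le CW+\mathfrak n$. Since $\tau H=\Lambda^{-3}$ and $\eta\le\Lambda^{-3}$, the first part of (8) follows. In particular $P_\tau\tilde b\le Cw$ and $\mathfrak n\le w/\Omega$. The second part follows from (10), Lemma 2 and
$$
d_jw=P_\tau d_j\beta-\kappa Y(d_j\beta,\,2\beta+d_j\beta).
$$

Differentiating $P_{\tau-s}R(P_s\beta,P_s\beta)$ in $s$ and integrating gives
$$
2Y(\beta,\Delta\beta)=\Delta Y(\beta,\beta)+R(P_\tau\beta,P_\tau\beta)-P_\tau R(\beta,\beta).
$$
Put $E=\mathcal L\beta-\Delta\beta$ and $I=\sum_j\lambda_jY(d_j\beta,d_j\beta)$. We then have the identity
$$
\mathcal Lw=\Delta w-\kappa R(P_\tau\beta,P_\tau\beta)+P_\tau\big[E+\kappa R(\beta,\beta)\big]-2\kappa Y(\beta,E)-\kappa I. \tag{11}
$$
We estimate the last four terms in turn.

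*The quadratic term.* By (A2),
$$
R(P_\tau\beta,P_\tau\beta)=(P_\tau\beta)^2+O(H\Lambda\tau^{-1/2}w).
$$
By (8), this equals $w^2+O(w/\Omega+\omega)$.

*The linear term.* By (7), $E=-\Delta Z+gb-\kappa R(b,b)+O(\tilde b/\Omega)$. Also $R(\beta,\beta)-R(b,b)=O(\eta H\tilde b)$, and (A3) gives $|\Delta P_\tau Z|\le C\eta\Lambda^2w/\tau+\mathfrak n$. Hence
$$
P_\tau[E+\kappa R(\beta,\beta)]=gW+O(w/\Omega).
$$

*The cross term.* We have $\|P_sE\|\le C\eta H/(1+s)+CH^2$. By (10),
$$
|Y(\beta,E)|\le C(\eta H\ln\Omega+\tau H^2)w\le Cw/\Omega .
$$

*The fluctuation term.* We use (10) and $\int_0^\tau\|P_sk_y\|\,ds\le C\ln\Omega$. Transitions that leave $b$ unchanged contribute $O(H\ln\Omega\,w/\Omega)$. For the others, replacing $d_j\beta$ by $d_jb$ costs $O(\eta\ln\Omega\,w/\Omega)$. Hops of masters contribute $O(w/\Omega)$, because $\|\nabla p_s\|$ is integrable in $s$.

Births and deaths of masters at $y$ have total rate $\Omega b_y(2+O(\eta))$, and $d_jb=\pm\mathbf 1_y/\Omega$. Therefore
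$$
I=\frac2\Omega\sum_yb_y\int_0^\tau\big(P_{\tau-s}R(p_s,p_s)\big)(\cdot-y)\,ds+O(w/\Omega). \tag{12}
$$
Split the integral at $\tau_1=\tau/\Lambda^6$. Since $R(p_s,p_s)\le C\tilde p_s/(1+s)$, the range $s>\tau_1$ contributes $O(w\ln\Lambda/\Omega)$.

For $s\le\tau_1$, both $p_s$ and $R(p_s,p_s)$ have negligible mass outside $|z|\le2\Lambda\sqrt{\tau_1}$. Inside this ball, (A2) gives $p_{\tau-s}(x-z)=(1+O(\Lambda^{-1}))p_{\tau-s}(x)+\mathfrak n$. Convolving $p_{\tau-s}$ with each of the two functions and comparing, we find
$$
P_{\tau-s}R(p_s,p_s)=m_s\big(1+O(\Lambda^{-1})\big)p_\tau+\mathfrak n,\qquad m_s=\sum_{z,z'}G(z,z')\,p_{2s}(z-z').
$$
By (A1), $\int_0^{\tau_1}m_s\,ds=\frac{h^2}{8\pi}\ln\tau_1+O(1)$. Since $h^2/\Omega=\epsilon$ and $\ln\tau_1=\ln(1/\epsilon)+O(\ln\Lambda)$, Eq. (12) becomes
$$
\kappa I=g_cW+O(\epsilon\ln\Lambda\;w).
$$

Finally, $(g-g_c)(W-w)=O(w/\Omega+\omega)$ by (8). Substitution in (11) proves (9). ∎

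## IV. Results

**Theorem.** There are constants $C_0$ and $\epsilon_0>0$, depending only on $\delta,\rho,\mu,h$, such that the following hold for $\epsilon<\epsilon_0$, under (3) and with the Poisson initial state.

(i) With probability at least $1-e^{-\Lambda}$, simultaneously for all $1/\epsilon\le t\le e^\Lambda$,
$$
\Big|\,\bar b(t)-\Big[b_{\rm MF}-\frac\epsilon{4\pi}\ln\frac1\epsilon\Big]_+\Big|\le C_0\,\epsilon\ln\Lambda .
$$

(ii) If $Q\ge Q_c+C_0\epsilon\ln\Lambda$, the master sequence is present at time $e^\Lambda$ with probability at least $1-e^{-\Lambda}$.

(iii) If $Q\le Q_c-C_0\epsilon\ln\Lambda$, it is extinct by time $8\delta\ln L/(Q_c-Q)$ with probability at least $1-1/L$.

The choice $\Lambda=(\ln\Omega)^2$ gives the precision stated after (1), over superpolynomial times. Alternatively, suppose $Q-\delta$ is a fixed positive multiple of $\epsilon\ln(1/\epsilon)$ other than the critical one. Then $\Lambda$ may be a small power of $\Omega$, and survival above the threshold lasts for a stretched-exponential time.

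### A. Extinction and the upper bound

For (iii), take $C_0\ge2\delta C_1$ and $\gamma=(g_c-g)/2$. Let $\Sigma=\sum_xw_x$. By (9), $\mathcal L\Sigma\le-\gamma\Sigma+C\omega L^2$ on $\mathcal G$, so
$$
\mathbb E[\Sigma(t);\,t<t_*]\le2HL^2e^{-\gamma t}+C\omega L^2/\gamma .
$$
If a master is present, then $\Sigma\ge1/(2\Omega)$ by (8). Take $t=4\ln L/\gamma$, which is less than $e^\Lambda$. Markov's inequality and Lemma 3 bound the survival probability by
$$
4\Lambda^3L^{-2}+C\Omega\omega L^2/\gamma+\mathfrak n\le1/L .
$$

For the upper bound in (i), put
$$
w_+=\frac{[g-g_c]_++(C_1+3)\epsilon\ln\Lambda}{\kappa}.
$$
Averaging (9) and using Jensen's inequality,
$$
\mathcal L\bar w\le\kappa(w_+-\bar w)\bar w+C\omega\le-\kappa w_+(\bar w-w_+)+C\omega .
$$
Apply Lemma 1 with $\gamma=\kappa w_+\ge3\epsilon\ln\Lambda$. By (6), $\mathcal V\le CH/(\Omega L^2\gamma)$ and $\mathcal J\le C/(\Omega L^2)$, so $N=o(\epsilon)$. For $t\ge1/\epsilon$ the initial term is at most $2H\Lambda^{-3}=O(\epsilon)$. Hence $\bar w\le w_++C\epsilon$. By (8), the same bound holds for $\bar b$, with a larger $C$.

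### B. Smoothing by the deterministic flow

A lower bound must exclude large regions empty of masters. To do so we need concave functions of the density, and $w$ is still too rough for these. We therefore smooth it once more, with a nonlinear flow.

Let $g'=g-g_c-C_2\epsilon\ln\Lambda$, with $C_2$ fixed below. If $g'<\epsilon\ln\Lambda$, the lower bound in (i) is trivial for large $C_0$, and the hypothesis of (ii) fails. So assume $g'\ge\epsilon\ln\Lambda$, and put
$$
w_0=g'/\kappa,\qquad T=1/g',\qquad \sigma=w_0/(30\ln\Lambda).
$$
Note that $\sigma\ge c_0/\Omega$ and $w_0\le C\Lambda/\Omega$.

Let $\Phi_t$ be the flow of $\dot V=\Delta V+g'V-\kappa V^2$, and define the random field $V=\Phi_T(w)$. The comparison principle gives $0\le\Phi_t(w)\le w_0/(1-e^{-g't})$. Duhamel's formula on $[T/2,T]$, with (A1), then yields
$$
\|V\|\le2w_0,\qquad \|\nabla V\|\le Cw_0\sqrt{g'} . \tag{13}
$$
By (4) and (8), $w\ge w_0$ initially, and so $V\ge w_0$ initially.

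**Lemma 5.** The constant $C_2$ can be chosen so that the following holds. Let $u$ be a decreasing convex function on $[0,\infty)$, of class $C^1$ and piecewise $C^2$, with $u''\le|u'|/\sigma$. Then on $\mathcal G$ the field $u(V)$ has amplitude $C\|u'\|$, and
$$
\mathcal Lu(V)\le\Delta u(V)+u'(V)\,V(g'-\kappa V)+C\omega\|u'\| . \tag{14}
$$

*Proof.* Let $J_{s,t}$ be the propagator of the linearized equation $\dot v=\Delta v+(g'-2\kappa\Phi_t(w))v$, and put $J=J_{0,T}$. As kernels, $0\le J_{s,t}\le eP_{t-s}$ for $0\le s\le t\le T$. Since the flow is autonomous,
$$
J(\Delta w+g'w-\kappa w^2)=\Delta V+g'V-\kappa V^2 . \tag{15}
$$
The second derivative of the flow is
$$
D^2\Phi_T(v,v)=-2\kappa\int_0^TJ_{t,T}\big[(J_{0,t}v)^2\big]\,dt . \tag{16}
$$

Take $v=d_jw$. Along the segment from $w$ to $w+v$, which consists of positive fields, $\Phi_t$ changes by at most $eP_t|v|$. This gives the amplitude bound. Moreover, by (8) and (A1),
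$$
\|P_t|v|\|\le\frac{Cq_j}{\tau+t}\quad(t\le T),\qquad \int_0^T\|P_t|v|\|\,dt\le Cq_j\ln\Lambda .
$$
By the Feynman–Kac formula, the kernel $J$ therefore changes by at most a constant factor along the segment. The same is true of $|u'(V)|$, because $V$ changes by less than $\sigma$. Taylor's formula and (16) now give
$$
d_ju(V)\le u'(V)Jv+Cq_j\Big(\frac1{\sigma T}+\ln\Lambda\Big)|u'(V)|\,J|v| .
$$
Here $1/(\sigma T)=30\kappa\ln\Lambda$. By (5) and (8), $\sum_j\lambda_jq_j|d_jw|\le Cw/\Omega$. Summing over $j$,
$$
\mathcal Lu(V)\le u'(V)\,J\mathcal Lw+C_3\,\epsilon\ln\Lambda\,|u'(V)|\,Jw ,
$$
with $C_3$ independent of $C_2$.

Choose $C_2=C_1+C_3$. By (9),
$$
\mathcal Lw\ge\Delta w+g'w-\kappa w^2+C_3\epsilon\ln\Lambda\;w-C\omega .
$$
Since $u'\le0$, the terms containing $C_3$ cancel. Equation (15) and the convexity bound $u'(V)\Delta V\le\Delta u(V)$ give (14). ∎

### C. Survival and the lower bound

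*Step 1: depleted regions stay rare.* Apply Lemma 5 to $u_1=e^{-V/\sigma}$. Where $V\le w_0/2$, the reaction term in (14) is at most
$$
-\tfrac{g'}2u_1\ln(1/u_1)\le-\tfrac{g'}2u_1(1-u_1).
$$
Elsewhere $u_1\le\Lambda^{-15}$ and $V\le2w_0$. Hence, everywhere,
$$
\mathcal Lu_1\le\Delta u_1-\tfrac{g'}2u_1(1-u_1)+g'\Lambda^{-14} . \tag{17}
$$

Let $\ell=\lceil\Lambda^{10}\Omega^{1/2}\rceil$, and let $U_x$ be the average of $u_1$ over the $\ell\times\ell$ square with corner $x$. Write $\langle\cdot\rangle$ for the average over this square. By (13), $\|\nabla u_1\|\le\vartheta:=C\sqrt{g'}\ln\Lambda\le1/8$. We claim that
$$
U_x\le\tfrac14\quad\Longrightarrow\quad U_x\le C\ell\vartheta\,\langle u_1(1-u_1)\rangle . \tag{18}
$$

To prove this, let $\chi=\min\{1,[4u_1-2]_+\}$, so that $u_1\le4u_1(1-u_1)+\chi$. If $U_x\le1/4$, then $\chi$ vanishes on at least half of the square. Joining pairs of sites by L-shaped paths gives $\langle\chi\rangle\le C\ell\langle|\nabla\chi|\rangle$, where only bonds inside the square are counted. On a bond with $\nabla\chi\ne0$, both values of $u_1$ lie in $[3/8,7/8]$, and $|\nabla\chi|\le4\vartheta$. Thus $\langle|\nabla\chi|\rangle\le C\vartheta\langle u_1(1-u_1)\rangle$. Since $\ell\vartheta\ge1$, (18) follows.

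Let $t'$ be the smaller of $t_*$ and the first time at which $\|U\|>1/4$. Before $t'$, (17) and (18) give a linear inequality:
$$
\mathcal LU\le\Delta U-\gamma U+g'\Lambda^{-14},\qquad \gamma=\frac{c_0\sqrt{g'}}{\ell\ln\Lambda}.
$$
We apply Lemma 1. Initially $U\le\Lambda^{-30}$. The source contributes at most $\Lambda^{-3}$, because $g'/\gamma\le\Lambda^{11}$. The field $u_1$ has amplitude $C\Omega$, so (6) gives
$$
\mathcal V\le\frac{C\Lambda^3}{\gamma\ell^2}\le C\Lambda^{-7}\ln\Lambda,\qquad \mathcal J\le C\ell^{-2}.
$$
Hence $\|U\|\le\Lambda^{-2}$ up to and including $t'$, except with negligible probability. This forces $t'=t_*$. In particular, until $t_*$ the fraction of sites with $V<2\sigma$ is at most $e^2\Lambda^{-2}$.

*Step 2: the mean density.* Let $u_2(V)=1/V$ for $V\ge2\sigma$, continued by its tangent line below $2\sigma$. It satisfies the hypotheses of Lemma 5, and
$$
u_2'(V)\,V(g'-\kappa V)\le-g'u_2(V)+\kappa+\frac{g'}\sigma\mathbf 1_{\{V<2\sigma\}} .
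$$
Average (14) over the lattice. Up to the time at which the conclusion of Step 1 first fails, we obtain
$$
\mathcal L\bar u_2\le-g'\bar u_2+\kappa(1+\Lambda^{-1}).
$$
Initially $\bar u_2\le1/w_0$. The amplitude is $C\Omega^2$, so Lemma 1 applies with $\mathcal V\le C\Omega^2\Lambda^{-17}$ and $\mathcal J\le C$. Its noise term is less than $1/(\Lambda w_0)$. Therefore, except with negligible probability,
$$
\bar u_2\le(1+2/\Lambda)/w_0\qquad\text{until } t_* .
$$
By convexity, $u_2(\bar V)\le\bar u_2<1/(2\sigma)$. So $\bar V>2\sigma$ and $1/\bar V\le(1+2/\Lambda)/w_0$.

It remains to undo the flow. By Jensen's inequality, the spatial mean $v(t)$ of $\Phi_t(w)$ obeys $\dot v\le g'v-\kappa v^2$. Integrating the resulting linear inequality for $1/v$ gives
$$
\frac1{\bar w}-\frac1{w_0}\le e\Big(\frac1{\bar V}-\frac1{w_0}\Big)\le\frac{2e}{\Lambda w_0}.
$$
With (8) and Lemma 3, we conclude that, except with negligible probability,
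$$
\bar b(t)\ge w_0(1-7/\Lambda)>0\qquad\text{for all } t\le e^\Lambda .
$$
This proves (ii). Since $w_0/\Lambda=O(\epsilon)$ and $w_0=b_{\rm MF}-\frac\epsilon{4\pi}\ln\frac1\epsilon+O(\epsilon\ln\Lambda)$, it also proves the lower bound in (i). ∎

## V. Discussion

Internal noise does more than scatter the densities around their mean-field values. A master is surrounded by an excess density $(\epsilon/4\pi)\ln(1/\epsilon)$ of its own relatives, which lower the local monomer supply. The spatial average drops by the same amount. To leading order this deficit is independent of $\delta$, $\rho$, the mesh and the monomer diffusion constant.

The agreement between spatial averages and mean-field theory reported in [1] therefore does not hold in general. Fast diffusion alone does not guarantee it: near the threshold one also needs $\epsilon\ln(1/\epsilon)\ll b_{\rm MF}$. For $Q$ between $\delta$ and $Q_c-C_0\epsilon\ln\Lambda$, the mean-field quasispecies exists but the particle system loses it. The simulations in [1] used $Q=0.92$ and $\delta=0.8$, far from this region, so they do not conflict with the theorem.

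The factor 2 in (12) counts births and deaths. A reader who checks the constant with the Langevin equations of [1] should note that the Gaussian weight used there has covariance $2\mathbf V$, twice the tabulated matrix $\mathbf V$.

The theorem concerns a fixed mesh, small $\epsilon$, initial states satisfying (4), and lattice sizes and times up to $e^\Lambda$. It does not resolve the window of width $O(\epsilon\ln\Lambda)$ around $Q_c$. Nor does it treat the infinite lattice, where rare large fluctuations of the conserved density would require a further multiscale argument.

## Appendix: Heat kernel and martingale estimates

We use the following standard random walk estimates, obtained by periodizing those on $\mathbb Z^2$ [12]:
$$
\begin{gathered}
\|\nabla P_tf\|\le\frac{C\|f\|}{(1+t)^{1/2}},\qquad \|\Delta P_tf\|\le\frac{C\|f\|}{1+t},\qquad \|\nabla p_t\|\le\frac C{(1+t)^{3/2}},\\
\|p_t\|\le\frac C{1+t}+\frac C{L^2},\qquad \sum_zp_t(z)e^{\theta|z|}\le4e^{C\theta^2t}\quad(0\le\theta\le1),\\
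p_t(z)=\frac{h^2}{4\pi t}+O\Big(\frac{1+|z|}{t^{3/2}}+\frac1{L^2}\Big)\quad(1\le t\le L^2).
\end{gathered}\tag{A1}
$$

We also need relative bounds. Let $t\ge\tau/2$ and $\|f\|\le C$. Let $\zeta_t$ be the displacement of the walk, and let $n_{\mathbf e}$ be its number of steps in direction $\mathbf e$, a Poisson variable of mean $t/h^2$. Adding one step gives
$$
P_tf(x+\mathbf e)-P_tf(x)=\mathbb E\big[f(x+\zeta_t)\,(h^2n_{\mathbf e}/t-1)\big].
$$
The last factor is at most $C\Lambda/\sqrt\tau$ in modulus, outside an event whose contribution is negligible. Thus
$$
|\nabla P_tf|\le C\Lambda\tau^{-1/2}\big(P_t|f|+\mathfrak n\big).
$$
Iterating along a path, first for $|f|$ and then for $f$, yields
$$
|P_tf(x+z)-P_tf(x)|\le\big(e^{C\Lambda|z|/\sqrt\tau}-1\big)\big(P_t|f|(x)+\mathfrak n\big). \tag{A2}
$$
Summing (A2) against $k_0$ gives the first of the following bounds. Applying the gradient bound twice, with $P_\tau=P_{\tau/2}P_{\tau/2}$, gives the second:
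$$
P_\tau\tilde f\le CP_\tau|f|+\mathfrak n,\qquad |\Delta P_\tau f|\le C\Lambda^2\tau^{-1}P_\tau|f|+\mathfrak n . \tag{A3}
$$

*Proof of Lemma 1.* The first assertion follows from variation of constants and the positivity of $P_t$.

For the second we use Freedman's inequality [13], in its continuous-time form. A martingale started at zero, with jumps at most $\mathcal J$ and predictable quadratic variation at most $\mathcal V$, ever exceeds $x$ in modulus with probability at most $2\exp[-x^2/(2\mathcal V+2\mathcal Jx)]$.

Apply this at each site, and for each integer $n\le e^\Lambda+1$, to the martingale
$$
N_n(t)=\int_0^te^{-\gamma(n-s)}P_{D(n-s)}\,dM_s,\qquad t\le n,
$$
with $x=C(\Lambda\sqrt{\mathcal V}+\Lambda^2\mathcal J)$. There are at most $Ce^{3\Lambda}$ such martingales, so the total failure probability is negligible. For $n-1\le t\le n$ we have $N(t)=e^{(n-t)(\gamma-D\Delta)}N_n(t)$. This operator is uniformly bounded in the supremum norm, because $\Delta$ is bounded. ∎

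## References

[1] D. Hochberg, M.-P. Zorzano and F. Morán, *Complex noise in diffusion-limited reactions of replicating and competing species*, arXiv:cond-mat/0606378.

[2] A. Gilchrist, C. W. Gardiner and P. D. Drummond, Phys. Rev. A **55**, 3014 (1997); G. Aarts, E. Seiler and I.-O. Stamatescu, arXiv:0912.3360.

[3] S. Altmeyer and J. S. McCaskill, Phys. Rev. Lett. **86**, 5819 (2001).

[4] R. Pastor-Satorras and R. V. Solé, arXiv:cond-mat/0105115.

[5] M. O. Lavrentovich, arXiv:1504.00748; S.-C. Park, P. Klatt and J. Krug, arXiv:1806.08613.

[6] A. Messer and H. Hinrichsen, arXiv:0802.2789.

[7] D. Finkelshtein, arXiv:2004.04830.

[8] M. Bramson, R. Durrett and G. Swindle, Ann. Probab. **17**, 444 (1989).

[9] R. Durrett and E. A. Perkins, Probab. Theory Relat. Fields **114**, 309 (1999).

[10] N. Konno, J. Theor. Probab. **8**, 833 (1995); R. Berezin and L. Mytnik, arXiv:1207.5185; A. Levit and D. Valesin, arXiv:1509.04143.

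[11] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

[12] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[13] D. A. Freedman, Ann. Probab. **3**, 100 (1975); for continuous time, G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, 1986), Appendix B.
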